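\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Distance between normed planes]{Banach--Mazur distance between normed planes and distance to the parallelogram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grundbacher and Kobos asked whether all two-dimensional real normed spaces $X,Y$ satisfy $d(X,Y)\leq\max\{d(X,\ell_1^2),d(Y,\ell_1^2)\}$, where $d$ is the Banach--Mazur distance. We show that they do, and that equality holds only when $X$ or $Y$ is isometric to $\ell_1^2$. No other normed plane can replace $\ell_1^2$ in this inequality, and its analogue fails in every higher dimension. The proof combines the Brouwer degree with an alternation property of planar convex curves.
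\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about finite-dimensional normed spaces is how far apart two spaces of the same dimension can be. The exact answer is known only for real spaces of dimension two, where it is due to Asplund \cite{Asp} and Stromquist \cite{Str}. The unit ball of one member of the extremal pair is a parallelogram. The parallelogram also maximizes the distance to the Euclidean disc, and it belongs to every farthest pair of $1$-symmetric planes \cite{GK1}. The survey of Lassak and Szarek \cite{LS} gives the history of these problems. The purpose of this paper is to prove a general inequality which accounts for the role of the parallelogram in such extremal pairs.

Let us fix the terminology. All spaces are real. The {\it Banach--Mazur distance} between normed spaces $X,Y$ of the same finite dimension is
$$d(X,Y)=\min_A \|A\|\,\|A^{-1}\|,$$
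where $A$ ranges over the linear isomorphisms from $X$ to $Y$. Equivalently, it is the least $\lambda$ such that some linear image $K$ of the unit ball of $X$ and the unit ball $L$ of $Y$ satisfy $K\subset L\subset\lambda K$. A {\it normed plane} is a two-dimensional normed space. The planes $\ell_1^2$ and $\ell_\infty^2$ are isometric, and we work with the second. We write $H$ for the plane whose unit ball is a regular hexagon. The classical result is the following; see \cite{Asp,Str} and \cite[Sec.~3.1]{LS}.

\begin{thm}{(Asplund, Stromquist)}\label{thm:stromquist}
All normed planes $X,Y$ satisfy $d(X,Y)\leq 3/2$. Equality holds if and only if one of them is isometric to $\ell_\infty^2$ and the other to $H$.
\end{thm}

Asplund obtained the bound for $Y=\ell_\infty^2$ in 1960. The general case took twenty more years and is considerably harder. Stromquist proved it by constructing a particular plane within distance $\sqrt{3/2}$ of every other plane.

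In their work on direct sums and cones, Grundbacher and Kobos \cite[Open Question~4.2]{GK2} asked whether the distance between two planes is always bounded by the larger of their distances to the parallelogram. The triangle inequality gives only the product of these two distances. We answer the question affirmatively and also find the cases of equality.

\begin{thm}\label{thm:main}
All normed planes $X,Y$ satisfy
\begin{equation}\label{equ:main}
d(X,Y)\leq\max\{d(X,\ell_\infty^2),\,d(Y,\ell_\infty^2)\}.
\end{equation}
Equality holds if and only if $X$ or $Y$ is isometric to $\ell_\infty^2$.
\end{thm}

Thus any class of normed planes containing $\ell_\infty^2$ has diameter equal to the supremum of the distances from its members to $\ell_\infty^2$, and every pair realizing the diameter includes $\ell_\infty^2$. Our proof does not use Theorem~\ref{thm:stromquist}. It therefore reduces that theorem, together with its equality statement, to the case $Y=\ell_\infty^2$.

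For another example, consider the norms on $\mathbb{R}^2$ that are invariant under rotation by $\pi/2$. The unit ball of such a norm contains a square inscribed in its circumcircle, so it is within distance $\sqrt2$ of the square. By Theorem~\ref{thm:main}, any two of these planes are at distance at most $\sqrt2$, and strictly less unless one of them is isometric to $\ell_\infty^2$. For $1$-symmetric norms, which have reflection symmetries as well, this was proved in \cite{GK1}.

The parallelogram is characterized by \eqref{equ:main}. Indeed, suppose that the inequality holds for all $X,Y$ with a plane $Z$ in place of $\ell_\infty^2$. Applying it to the extremal pair of Theorem~\ref{thm:stromquist} shows that $Z$ is isometric to $\ell_\infty^2$ or to $H$. To exclude $H$, note that if a hexagon lies between concentric circles of radii $1$ and $2/\sqrt3$, then each side subtends an angle of at most $\pi/3$ at the center. Equality must hold for all six sides, which forces the hexagon to be regular. Hence $d(Y,\ell_2^2)>2/\sqrt3=d(H,\ell_2^2)$ whenever the unit ball of $Y$ is a hexagon that is not affinely regular. Taking such a $Y$ close to $H$, and $X=\ell_2^2$, violates the inequality for $Z=H$.

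The restriction to dimension two is also necessary. Fix $n\geq3$, let $x_1^*\geq\dots\geq x_n^*$ be the absolute values of the coordinates of $x\in\mathbb{R}^n$ in decreasing order, and for $0<\epsilon<1/7$ define the norms
\begin{align*}
\|x\|_X&=\max\{x_1^*,\ (1-3\epsilon)x_1^*+4\epsilon x_2^*\},\\
\|x\|_Y&=\max\{x_1^*,\ (1-\epsilon)x_1^*+\epsilon x_2^*+\epsilon x_3^*\}.
\end{align*}
Both lie between $\|x\|_\infty$ and $(1+\epsilon)\|x\|_\infty$. We claim that $d(X,Y)>1+\epsilon$ for small $\epsilon$.

Suppose instead that $A:X\to Y$ satisfies $\|A\|\,\|A^{-1}\|\leq1+\epsilon$, and scale $A$ to have norm one as an operator on $\ell_\infty^n$. Then each row of $A$ has $\ell_1$-norm at most one, and each column has an entry of modulus at least $(1+\epsilon)^{-3}$. After composing with a signed permutation, which is an isometry of both spaces, we have $A=I+O(\epsilon)$. It follows that $\tr A\cdot\tr A^{-1}=n^2+O(\epsilon^2)$. The average of $g^{-1}Ag$ over all signed permutations $g$ is $(\tr A/n)I$, and similarly for $A^{-1}$. Testing these averages on $(1,\frac34,\frac34,0,\dots,0)$ and $(1,1,0,\dots,0)$, respectively, gives
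$$\|A\|\,\|A^{-1}\|\geq\Big(1+\frac\epsilon2\Big)(1+\epsilon)\,\frac{\tr A\cdot\tr A^{-1}}{n^2}=1+\frac{3\epsilon}2+O(\epsilon^2),$$
a contradiction. So the analogue of \eqref{equ:main} is false for $\ell_\infty^n$, and by duality for $\ell_1^n$.

\section{An alternation principle for pairs of planar norms}

The isomorphism in Theorem~\ref{thm:main} will be found as a zero of a map from $GL(2,\mathbb{R})$ to $\mathbb{R}^4$. This map balances the failures of the two required inclusions against each other along two sides of a square. The first lemma of this section shows that if the failures balance without vanishing, then they alternate. The second shows that a zero exists.

Alternation arguments go back to Chebyshev's theory of best approximation. When one of the two bodies is an ellipse, the optimal position is governed by its inner and outer contact points, as shown by Ader \cite{Ader} and by Grundbacher and Kobos \cite{GK1}. The alternation of these points in the plane also appears in Romney \cite[Sec.~2]{Rom}. In those works the contact conditions come from minimizing the distance. Here alternation comes from the Brouwer degree, whose standard properties \cite[Ch.~1]{Dei} are the only outside input to the proof.

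From now on, $|x|=\max\{|x_1|,|x_2|\}$ for $x\in\mathbb{R}^2$, and $|A|$ is the corresponding operator norm. Let $Q=[-1,1]^2$. For $i=1,2$, let $J_i=\{x\in Q:x_i=1\}$, and let $C_i$ be the closed convex cone generated by the side $J_i$. Every nonzero vector has a real multiple in $J_1\cup J_2$. For $\lambda\geq1$, let $\mathcal{N}_\lambda$ be the set of norms $p$ on $\mathbb{R}^2$ such that
$$\lambda^{-1}|x|\leq p(x)\leq|x|\qquad\text{for all }x\in\mathbb{R}^2.$$
These are the norms whose unit ball lies between $Q$ and $\lambda Q$.

Let $p,q$ be norms on $\mathbb{R}^2$ and let $r\geq1$. We call $A\in GL(2,\mathbb{R})$ {\it $r$-admissible} for $(p,q)$ if
$$q(Ax)\leq p(x)\leq r\,q(Ax)\qquad\text{for all }x\in\mathbb{R}^2.$$
Such a map exists if and only if the distance between $(\mathbb{R}^2,p)$ and $(\mathbb{R}^2,q)$ is at most $r$. Write $t_\pm=\max\{\pm t,0\}$. For any $A\in GL(2,\mathbb{R})$, define vectors $u_i,v_i\in C_i$ by the arc length integrals
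$$u_i=\int_{J_i}\big(q(y)-p(A^{-1}y)\big)_+\,y\,dy,\qquad v_i=\int_{J_i}\big(p(x)-r\,q(Ax)\big)_+\,x\,dx,$$
and put
$$F_{p,q,r}(A)=(u_1-Av_1,\ u_2-Av_2)\in\mathbb{R}^2\times\mathbb{R}^2.$$
This expression is jointly continuous in $A,r,p,q$, where norms are given the topology of uniform convergence on $Q$.

\begin{lemm}\label{lemm:alternation}
Suppose that $F_{p,q,r}(A)=0$ and that $A$ is not $r$-admissible. Then there are $i\in\{1,2\}$, points $y,y'\in J_i$ and a point $z\in[y,y']$ such that either
\begin{equation}\label{equ:alt1}
p(A^{-1}y)<q(y),\qquad p(A^{-1}y')<q(y'),\qquad p(A^{-1}z)>r\,q(z),
\end{equation}
or
\begin{equation}\label{equ:alt2}
q(rAy)<p(y),\qquad q(rAy')<p(y'),\qquad q(rAz)>r\,p(z).
\end{equation}
If $p,q\in\mathcal{N}_r$, then neither alternative can occur, and the zeros of $F_{p,q,r}$ are exactly the $r$-admissible maps.
\end{lemm}

\begin{proof}
Consider the relatively open sets
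$$S_i=\{y\in J_i:q(y)>p(A^{-1}y)\},\qquad T_i=\{x\in J_i:p(x)>r\,q(Ax)\}.$$
The $i$-th coordinate equals $1$ on $J_i$. Hence $u_i=0$ exactly when $S_i$ is empty, and $v_i=0$ exactly when $T_i$ is empty. Since $A$ is not $r$-admissible, one of these four sets is nonempty. As $F_{p,q,r}(A)=0$, we have $u_i=Av_i\neq0$ for some $i$.

The vector $u_i$ is a positive multiple of the barycenter of a probability measure carried by $S_i$. This barycenter lies between two points $s,s'\in S_i$. In the same way, $v_i$ is a positive multiple of a point between two points $t,t'\in T_i$. Thus the convex cone generated by $s,s'$ and the convex cone generated by $At,At'$ have a ray in common. Their directions form two closed arcs of the circle, each of length less than $\pi$. When two such arcs meet, one of them contains an endpoint of the other.

Suppose that $At$ or $At'$ lies in the cone generated by $s,s'$. Let $z$ be its positive multiple on $[s,s']$. By homogeneity, \eqref{equ:alt1} holds with $y=s$ and $y'=s'$. In the remaining case, $A^{-1}s$ or $A^{-1}s'$ has a positive multiple $z$ on $[t,t']$, and \eqref{equ:alt2} holds with $y=t$ and $y'=t'$.

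Now let $p,q\in\mathcal{N}_r$. Since $q\leq1$ on $J_i$, alternative \eqref{equ:alt1} and convexity would give
$$1=|z|\leq r\,q(z)<p(A^{-1}z)\leq\max\{p(A^{-1}y),p(A^{-1}y')\}<1.$$
Alternative \eqref{equ:alt2} is excluded in the same way. So every zero is $r$-admissible. Conversely, all four integrands vanish for an $r$-admissible map.
\end{proof}

Lemma~\ref{lemm:alternation} confines the zeros of $F_{p,q,r}$ to a compact set as long as $p,q\in\mathcal{N}_r$. We can therefore count them by deforming both norms to the maximum norm. For $\lambda\geq1$, let
$$\Omega_\lambda=\{A\in GL(2,\mathbb{R}):\det A>0,\ |A|<2\lambda^2,\ |A^{-1}|<2\lambda^2\}.$$
We regard $\Omega_\lambda$ as a bounded open subset of $\mathbb{R}^4$. Its closure consists of matrices with positive determinant.

\begin{lemm}\label{lemm:degree}
Let $p,q\in\mathcal{N}_\lambda$. Then $F_{p,q,\lambda}$ has no zero on $\partial\Omega_\lambda$, and
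$$\deg(F_{p,q,\lambda},\Omega_\lambda,0)=\pm1.$$
\end{lemm}

\begin{proof}
For $0\leq\tau\leq1$, set
$$p_\tau=(1-\tau)|\cdot|+\tau p,\qquad q_\tau=(1-\tau)|\cdot|+\tau q,\qquad \lambda_\tau^{-1}=1-\tau+\tau\lambda^{-1}.$$
Then $1\leq\lambda_\tau\leq\lambda$ and $p_\tau,q_\tau\in\mathcal{N}_{\lambda_\tau}$. By Lemma~\ref{lemm:alternation}, every zero $A$ of $F_\tau:=F_{p_\tau,q_\tau,\lambda_\tau}$ is $\lambda_\tau$-admissible. It therefore satisfies
$$|Ax|\leq\lambda q_\tau(Ax)\leq\lambda p_\tau(x)\leq\lambda|x|,\qquad
|x|\leq\lambda p_\tau(x)\leq\lambda^2q_\tau(Ax)\leq\lambda^2|Ax|$$
for all $x$, and so it does not lie on $\partial\Omega_\lambda$. By homotopy invariance, it is enough to find the degree of $F_0$.

The zeros of $F_0$ in $\Omega_\lambda$ are the isometries of $\ell_\infty^2$ with positive determinant, that is, the four rotations $U$ by multiples of $\pi/2$. The degree is the sum of their local indices. We will show that the identity has index $\pm1$ and that the other three rotations have index $0$.

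We first expand $F_0$ near $U$. For a point $x\in\partial Q$ other than a vertex, let $\nu(x)\in\{\pm e_1,\pm e_2\}$ be the outer unit normal. For a $2\times2$ matrix $E$, put
$$\delta_E(x)=\langle Ex,\nu(x)\rangle.$$
This function is even, and it is affine on each open side of $Q$. It vanishes identically only if $E=0$.

Let $E$ be small. If $x\in\partial Q$ has distance greater than $2|E|$ from the vertices, then $|x+Ex|=1+\delta_E(x)$. The rest of $\partial Q$ has length $O(|E|)$, and there the same formula holds with an error $O(|E|)$. Apply this both to $E$ and to $(I+E)^{-1}-I=-E+O(|E|^2)$. Since $t\mapsto t_+$ is Lipschitz, we obtain
\begin{equation}\label{equ:expansion}
F_0\big(U(I+E)\big)=G_U(E)+O(|E|^2),
\end{equation}
where $G_U(E)=(a_1-Ub_1,\ a_2-Ub_2)$ and
$$a_i=\int_{J_i}\delta_E(U^{-1}y)_+\,y\,dy,\qquad b_i=\int_{J_i}\delta_E(x)_-\,x\,dx.$$
The map $G_U$ is continuous and positively homogeneous of degree one. If it vanishes only at $E=0$, then its norm is bounded below by a positive multiple of $|E|$. In that case \eqref{equ:expansion} shows that the index of $F_0$ at $U$ equals, up to sign, the index of $G_U$ at $0$.

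If $U=I$, then $a_i-b_i=\int_{J_i}\delta_E(x)\,x\,dx$. Writing $E=(E_{jk})$, we find
$$G_I(E)=\Big(2E_{11},\ \tfrac23E_{12},\ \tfrac23E_{21},\ 2E_{22}\Big).$$
This is a linear isomorphism, so its index is $\pm1$.

If $U\neq I$, then $C_i$ and $UC_i$ have disjoint interiors for $i=1,2$. Each of $a_i,b_i$ is either zero or an interior point of $C_i$, because an absolutely continuous probability measure on $J_i$ cannot have its barycenter at an endpoint. Thus $G_U(E)=0$ forces $a_1=a_2=b_1=b_2=0$. As $\delta_E$ is even, the vanishing of $a_1,a_2$ gives $\delta_E\leq0$ on all four sides, and the vanishing of $b_1,b_2$ gives $\delta_E\geq0$. So $G_U$ vanishes only at $E=0$.

Moreover, for $U\neq I$ the component $a_1-Ub_1$ always lies in $C_1+(-U)C_1$. This set is $C_1$ if $U=-I$, and it is a closed half-plane if $U$ is a rotation by $\pm\pi/2$. The image of $G_U$ therefore contains no neighborhood of the origin, and the index of $G_U$ is $0$.
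\end{proof}

\section{Proof of main theorem}

Inequality \eqref{equ:main} is immediate from the two lemmas. To treat equality, we lower the parameter $r$ slightly. A zero of $F_{p,q,r}$ persists, and the resulting alternation shows that one of the unit balls shares a side with the square. An explicit perturbation then decreases the distance unless that ball is the square itself.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ be the right side of \eqref{equ:main}. Choosing coordinates separately in the two spaces, we may write $X=(\mathbb{R}^2,p)$ and $Y=(\mathbb{R}^2,q)$ with $p,q\in\mathcal{N}_\lambda$. By Lemma~\ref{lemm:degree}, the map $F_{p,q,\lambda}$ has a zero. By Lemma~\ref{lemm:alternation}, this zero is $\lambda$-admissible. Hence $d(X,Y)\leq\lambda$.

If $X$ or $Y$ is isometric to $\ell_\infty^2$, then equality is clear. For the converse, assume that $d(X,Y)=\lambda$. We may suppose that $\lambda>1$, since otherwise both spaces are isometric to $\ell_\infty^2$.

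Take numbers $1<r_k<\lambda$ tending to $\lambda$. The maps $F_{p,q,r_k}$ converge to $F_{p,q,\lambda}$ uniformly on $\overline{\Omega_\lambda}$. By Lemma~\ref{lemm:degree} they have nonzero degree for large $k$, and so they have zeros $A_k\in\Omega_\lambda$. Since $r_k<d(X,Y)$, the map $A_k$ is not $r_k$-admissible. Lemma~\ref{lemm:alternation} therefore provides a side $J_i$ and three points on it satisfying \eqref{equ:alt1} or \eqref{equ:alt2}.

Pass to a subsequence along which the side and the alternative are fixed, the three points converge to $y,y',z$, and $A_k$ converges to some $A\in\overline{\Omega_\lambda}$. Then $F_{p,q,\lambda}(A)=0$, so $A$ is $\lambda$-admissible. Also $z\in[y,y']$, and one of the two alternatives holds with $r=\lambda$ and with non-strict inequalities. Interchanging $p$ and $q$ while replacing $A$ by $(\lambda A)^{-1}$ preserves $\lambda$-admissibility and interchanges the alternatives. So we may assume that the first one holds. We will show that $X$ is then isometric to $\ell_\infty^2$.

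Put $\widetilde p=p\circ A^{-1}$, and let $K$ and $L$ be the unit balls of $\widetilde p$ and $q$. We have $K\subset L\subset\lambda Q$, together with
$$\widetilde p(y)\leq q(y)\leq1,\qquad \widetilde p(y')\leq q(y')\leq1,\qquad \widetilde p(z)\geq\lambda q(z)\geq1.$$
By convexity, $\widetilde p(z)=1$ and $q(z)=1/\lambda$. In particular $\widetilde p(z)>q(z)$, so $z$ differs from $y$ and $y'$. The convex function $\widetilde p$ attains its maximum over $[y,y']$ at the interior point $z$. Therefore $\widetilde p=1$ on $[y,y']$, and $q(y)=q(y')=1$.

The function $q$ is convex and at most $1$ on $J_i$, and $q(z)<1$. It can therefore take the value $1$ only at the endpoints of $J_i$. We conclude that $[y,y']=J_i$. After interchanging the coordinates if necessary, take $i=2$. The segments $\pm J_2$ lie in $\partial K$, so they lie on supporting lines of $K$. Hence
\begin{equation}\label{equ:strip}
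Q\subset K\subset\{x\in\mathbb{R}^2:|x_2|\leq1\}.
\end{equation}
We have also shown that $q=1$ at all four vertices of $Q$, and that $L$ contains the point $w=\lambda z$, whose second coordinate is $\lambda$.

Suppose that $K\neq Q$. By \eqref{equ:strip} and symmetry, $K$ contains a point with $x_1>1$ and a point with $x_1<-1$. So the two open vertical sides of $Q$ lie in $\Int K$. Consider the open set
$$W=\Int K\cup\{x\in\mathbb{R}^2:|x_1|<1\}.$$
It contains every point of $Q$ other than the vertices, and it satisfies
\begin{equation}\label{equ:W}
W\cap\{x\in\mathbb{R}^2:|x_2|<1\}\subset\Int K.
\end{equation}
The compact set $\lambda^{-1}L$ lies in $Q$. It contains no vertex of $Q$, since $q\leq1/\lambda<1$ on it. Thus $\lambda^{-1}L\subset W$.

For $0<\epsilon<1$, define an invertible linear map by
$$M_\epsilon x=(1-\epsilon)x+\epsilon x_2w.$$
If $x\in K$, then $x\in L$, and $x_2w\in L$ by \eqref{equ:strip}. Hence $M_\epsilon K\subset L$. On the other hand, $M_\epsilon\to I$ as $\epsilon\to0$, so $M_\epsilon^{-1}(\lambda^{-1}L)\subset W$ for small $\epsilon$. The map $M_\epsilon$ multiplies the second coordinate by $1+\epsilon(\lambda-1)>1$, so $|x_2|<1$ on $M_\epsilon^{-1}(\lambda^{-1}L)$. By \eqref{equ:W}, this compact set lies in $\Int K$. There is consequently a number $\lambda'<\lambda$ with
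$$M_\epsilon K\subset L\subset\lambda'M_\epsilon K.$$
This contradicts $d(X,Y)=\lambda$. So $K=Q$, and $X$ is isometric to $\ell_\infty^2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ader}
O.~B. Ader.
An affine invariant of convex regions.
{\it Duke Math. J.}, 4(2):291--299, 1938.

\bibitem{Asp}
E.~Asplund.
Comparison between plane symmetric convex bodies and parallelograms.
{\it Math. Scand.}, 8:171--180, 1960.

\bibitem{Dei}
K.~Deimling.
{\it Nonlinear Functional Analysis}.
Springer, Berlin, 1985.

\bibitem{GK1}
F.~Grundbacher and T.~Kobos.
On certain extremal Banach--Mazur distances and Ader's characterization of distance ellipsoids.
{\it Mathematika}, 72:e70062, 2026.

\bibitem{GK2}
F.~Grundbacher and T.~Kobos.
Exact Banach--Mazur distances of certain $\ell_p$-sums and cones.
Preprint, arXiv:2603.18268, 2026.

\bibitem{LS}
M.~Lassak and S.~J. Szarek.
Banach--Mazur distance and related methods of comparing convex bodies.
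Preprint, arXiv:2611.21947, 2026.

\bibitem{Rom}
M.~Romney.
Quasiconformal parametrization of metric surfaces with small dilatation.
{\it Indiana Univ. Math. J.}, 68(3):1003--1011, 2019.

\bibitem{Str}
W.~Stromquist.
The maximum distance between two-dimensional Banach spaces.
{\it Math. Scand.}, 48:205--225, 1981.

\end{thebibliography}
\end{document}
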